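# Sharp stability thresholds for the bootstrap, and an optimal resampling scheme without ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austern and Syrgkanis identified the asymptotic law of Efron's bootstrap for any statistic whose first three derivatives in each observation are $o(n^{-1/3})$, $o(n^{-1/2})$ and $o(n^{-1})$. In their setting we weaken the first condition to $o(n^{-1/4})$, strengthen the metric to the Wasserstein distance, and show that every term of the new bound is attained. For bounded data in fixed dimension $d$, the third condition can be dropped if and only if $d\le3$. We then show that permuting the sample and adding one common Gaussian shift needs no third derivative in any fixed dimension. The error bound for this scheme is optimal among all procedures.

## 1. Setting and previous results

Let $X=(X_1,\dots,X_n)$ be i.i.d. with law $P$ on $\mathbb R^d$, mean $\mu$ and covariance $\Sigma$. Write $P_n,\bar X,\hat\Sigma$ for the empirical law, mean and covariance. Let $Z$ be a bootstrap sample, let $Y$ be an independent copy of $X$, and put $\tilde Y=Y+\bar X-\mu$. Adding a vector to a sample means adding it to every entry.

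For laws on $\mathbb R$, define
$$\mathsf d_j(\nu,\nu')=\sup\{|\nu h-\nu'h|:\ \|h^{(q)}\|_\infty\le1,\ 1\le q\le j\}.$$
Thus $\mathsf d_3\le\mathsf d_2\le\mathsf d_1=W_1$, the Wasserstein distance. For a statistic $f$, put
$$\mathcal E_j(f)=E\,\mathsf d_j\big(f(Z),f(\tilde Y)\mid X\big),$$
where the distance is between the conditional laws given $X$.

Let $u_i(x)=f(\tilde Y_1,\dots,\tilde Y_{i-1},x,Z_{i+1},\dots,Z_n)$ and $M_k=2\|X_{1,k}\|_{12}$. The stability coefficients of Austern and Syrgkanis [AS] are
$$\alpha_1=\sum_kM_k\max_i\|\partial_ku_i(\bar X)\|_{12},\qquad
\alpha_2=\sum_{k,l}M_kM_l\max_i\|\partial_{kl}u_i(\bar X)\|_{12},$$
$$\alpha_3=\sum_{k,l,m}M_kM_lM_m\max_i\Big\|\sup_{x\in[\bar X,Z_i]\cup[\bar X,\tilde Y_i]}|\partial_{klm}u_i(x)|\Big\|_{12}.$$
(Their definition prints the index $1$ in the two segments; their proof uses $i$.) Their main theorem states that, for $f\in C^3$,
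$$\mathcal E_3(f)\le C\big(n\alpha_1^3+\sqrt n\,\alpha_1^2+\sqrt n\,\alpha_2+n\alpha_3\big).\tag{1}$$

To my knowledge, (1) is the best known bound for general statistics. Huang [H] recently extended the approach to other random transformations of the data, again for thrice differentiable statistics.

Deng and Zhang [DZ] observed that the bootstrap nearly matches third moments, so a Lindeberg expansion can be taken one order further; see also [De, CCKK]. Those arguments use fourth derivatives of the function being compared and are directed at maxima of sums. We borrow the observation, but put the additional derivatives on the test function alone.

## 2. Results

### Efron's bootstrap

**Theorem 1.** There is a universal $C$ such that, for all $n$, $d$, $P$ and $f\in C^3$,
$$\mathcal E_2(f)\le C\big(\sqrt n\,\alpha_1^2+\sqrt n\,\alpha_2+n\alpha_3\big),\qquad
\mathcal E_1(f)\le C\big(n^{1/4}\alpha_1+\sqrt n\,\alpha_2+n\alpha_3\big).$$

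This removes the first term of (1) and strengthens the metric, with no new hypothesis. As in [AS], a nonsmooth statistic $g$ is covered by adding $\|(g-f)(Z)\|_1+\|(g-f)(\tilde Y)\|_1$. Centering both laws at their conditional means at most doubles the bounds.

For fixed dimension, define
$$\beta_j=\max_i\Big\|\sup_{|x-\mu|\le3}|\nabla^ju_i(x)|\Big\|_{12},\qquad
\rho_s=\begin{cases}\sqrt n,&d<2s,\\ \sqrt{n\log n},&d=2s,\\ n^{1-s/d},&d>2s.\end{cases}$$

**Theorem 2.** Suppose $|X_1-\mu|\le1$, $n\ge2$, $s\in\{2,3\}$ and $f\in C^s$. Then
$$\mathcal E_1(f)\le C_d\big(n^{1/4}\beta_1+\sqrt n\,\beta_2+\rho_s\beta_s\big).$$
The same bound holds for $\mathcal E_2(f)$ with $\sqrt n\,\beta_1^2$ as the first term.

For example, consider the spin-glass log-partition function studied in [AS], here with bounded couplings and $n=N^2$:
$$f(x)=\log\sum_{\sigma\in\{\pm1\}^N}\exp\Big(N^{-1/2}\sum_{j,l}x_{jl}\sigma_j\sigma_l\Big).$$
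Its $q$th derivative in one coupling is $O(n^{-q/4})$. Inserted in (1), these bounds give a vanishing error for $f/t_n$ when $t_n\gg n^{1/4}$. Theorem 2 gives $\mathcal E_1(f)=O(1)$, so any $t_n\to\infty$ suffices.

### The permute-and-shift scheme

Let $\pi$ be a uniform permutation and $G\sim N(0,I_d)$, independent of each other and of the data. Define
$$Z_i^\circ=X_{\pi(i)}+n^{-1/2}\hat\Sigma^{1/2}G,\qquad i=1,\dots,n.$$
Each observation is used exactly once, and all receive the same shift.

Write $\nabla_i$ for differentiation in the $i$th observation, and fix $\kappa\ge1$. Call $f\in C^2$ **$(a,b)$-stable** at $P$ if
$$|\nabla_if(x)|\le a\,e^{L(x)},\qquad|\nabla_i^2f(x)|\le b\,e^{L(x)}\qquad\text{for all }i,x,$$
where $L$ is some symmetric $C^1$ function with
$$|\nabla_iL(x)|\le\kappa n^{-1/2}(1+|x_i-\mu|),\qquad EL(X)\le\kappa.$$
The choice $L=0$ gives uniform derivative bounds. The choice $L=(1+n|\bar x-\mu|^2)^{1/2}-1$ allows polynomial growth in the normalised sample mean.

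**Theorem 3.** Suppose $|X_1-\mu|\le1$, $\Sigma\succeq\lambda I$ with $\lambda>0$, and $f$ is $(a,b)$-stable. For $n\ge n_0$,
$$E\,W_1\big(f(Z^\circ),f(\tilde Y)\mid X\big)+E\,W_1\big(f(Z^\circ-\bar X+\mu),f(Y)\mid X\big)\le C\big(n^{1/4}a+\sqrt n\,b\big).$$
Here $C$ and $n_0$ depend only on $d,\lambda,\kappa$.

The first target is that of (1). The second is the true sampling law, which the centered bootstrap of [AS] estimates when $\mu$ is known or specified by a null hypothesis.

### Optimality

**Theorem 4.** The following hold for all large $n$, with constants $c,C>0$ independent of $n$.

**(a) All procedures.** There are laws $P_0,P_1$ on $\{-1,0,1\}$, with mean $0$ and variance at least $1/2$, and statistics $f_1,f_2$ such that under both laws:

- $f_1$ is affine in each observation, is $(Cn^{-1/4},0)$-stable, and has $\alpha_1,\beta_1\le Cn^{-1/4}$.
- $f_2$ is $(Cn^{-1/2},Cn^{-1/2})$-stable, has $\alpha_1,\alpha_2,\beta_1,\beta_2\le Cn^{-1/2}$, and has $\alpha_3=\beta_3=0$.

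For $0<\delta\le c$, every estimator $\hat\nu(X)$ of a law satisfies
$$\max_{P_0,P_1}E\,\mathsf d_3\big(\hat\nu,\delta f_1(\tilde Y)\mid X\big)\ge c\delta^2,\qquad
\max_{P_0,P_1}E\,\mathsf d_3\big(\hat\nu,\delta f_2(\tilde Y)\mid X\big)\ge c\delta.$$
The same holds with $Y$ in place of $\tilde Y$.

**(b) The factor $\rho_s$.** Let $s\in\{2,3\}$, let $d\ge2s$, and let $P$ be uniform on a fixed cube. There is an $f$ with $|\nabla_i^jf|\le C/\rho_s$ everywhere for $1\le j\le s$, and $\mathcal E_3(f)\ge c$.

**(c) The term $n\alpha_3$.** There are $P$ and $f$ with $\alpha_3\le C/n$, $\alpha_1+\alpha_2\le Ce^{-cn^{1/3}}$ and $\mathcal E_3(f)\ge c$.

Since $W_1\ge\mathsf d_3$ and $W_1$ is homogeneous, (a) shows that for $b\le a$ every procedure has worst-case $W_1$ risk at least $c(n^{1/4}a+\sqrt n\,b)$ over $(a,b)$-stable statistics. Thus Theorem 3 attains the minimax rate. Appending independent coordinates and rescaling extends (a) to any dimension, for suitable $\lambda,\kappa$.

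In the following table, the error tends to zero when each derivative is of smaller order than its entry. By Theorem 4, no "$o$" below the first row can be replaced by "$O$".

| Scheme | First derivative | Second derivative | Third derivative |
|---|---|---|---|
| Efron, by [AS] | $n^{-1/3}$ | $n^{-1/2}$ | $n^{-1}$ |
| Efron, unrestricted $d$ | $n^{-1/4}$ | $n^{-1/2}$ | $n^{-1}$ |
| Efron, $d\le3$ | $n^{-1/4}$ | $n^{-1/2}$ | not needed |
| Efron, fixed $d\ge4$ | $n^{-1/4}$ | $1/\rho_2$ | not needed |
| Efron, fixed $d\ge6$ | $n^{-1/4}$ | $n^{-1/2}$ | $1/\rho_3$ |
| Permute-and-shift, any fixed $d$ | $n^{-1/4}$ | $n^{-1/2}$ | not needed |

Theorems 2 and 3 assume bounded data, measure derivatives somewhat differently from (1), and have constants that depend on $d$. They therefore complement Theorem 1 and do not contain it.

## 3. Proofs of Theorems 1 and 2

We use Lindeberg replacement, as in [Ch, AS]. Let $Q$ be the law of $\tilde Y_1$ given $X$, and put $D=P_n-Q$. Both $P_n$ and $Q$ have mean $\bar X$, so $D$ annihilates affine functions. For a random function $w$, write $[w]_p=(E(P_n+Q)|w|^p)^{1/p}$.

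**Lemma 5.** Decompose $u_i=u_i(\bar X)+\ell_i+v_i+r_i$, where $\ell_i(x)=\nabla u_i(\bar X)\cdot(x-\bar X)$. Suppose $0\le\sigma\le\tau$, $\tau>0$, and for every $i$,
$$[\ell_i]_4\le\tau n^{-1/4},\qquad[v_i]_2\le\sigma n^{-1/2},\qquad[r_i]_1+E|Dv_i|\le\sigma/n,$$
$$E|D\ell_i^2|+E|D(\ell_iv_i)|\le\tau^2/n,\qquad E|D\ell_i^3|\le\tau^3/n.$$
Then $\mathcal E_1(f)\le C\tau$ and $\mathcal E_2(f)\le C(\sigma+\min(\tau,\tau^2))$.

*Proof.* Let $h$ be a test function for $\mathsf d_j$, with $j\in\{1,2\}$. Its convolution $H$ with $N(0,\tau^2)$ satisfies
$$|h-H|\le\tau^j,\qquad|H'|\le1,\qquad|H^{(q)}|\le C\tau^{j-q}\quad(q=2,3,4).$$
Replacing one observation at a time gives
$$E[H(f(Z))-H(f(\tilde Y))\mid X]=\sum_iE[D(H\circ u_i)\mid X].$$

Drop the index $i$ and put $t=u(\bar X)$. Remove $r$, expand in $v$, and then expand in $\ell$. This gives
$$H(u)=H(t)+H'(t)(\ell+v)+H''(t)\big(\tfrac12\ell^2+\ell v\big)+\tfrac16H'''(t)\ell^3+R,$$
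$$|R|\le|r|+C\big(\tau^{j-2}v^2+\tau^{j-3}\ell^2|v|+\tau^{j-4}\ell^4\big).$$

Apply $D$, use $D1=D\ell=0$, and bound each derivative of $H$ by its supremum. The resulting bound does not depend on $h$, and its expectation is at most $C(\sigma+\tau^j)/n$. Hence $\mathcal E_j\le C(\sigma+\tau^j)$. The inequality $\mathcal E_2\le\mathcal E_1$ completes the proof. ∎

In both applications $\tau=A+\sigma$ for some $A\ge0$. Then $\min(\tau,\tau^2)\le4A^2+2\sigma$.

**Proof of Theorem 1.** Let $v_i$ be the quadratic Taylor term of $u_i$ at $\bar X$, and let $r_i$ be the remainder. The $k$th coordinates of $Z_i-\bar X$ and $\tilde Y_i-\bar X$ have $L_{12}$ norm at most $M_k$. By Hölder's inequality,
$$[\ell_i]_4\le C\alpha_1,\qquad[v_i]_2\le C\alpha_2,\qquad[r_i]_1\le C\alpha_3.$$

Let $p(x)=\prod_{j\le q}(x-\bar X)_{k_j}$ with $q\in\{2,3\}$. Then $Dp$ is an empirical central moment minus the corresponding population central moment. In the empirical moment, expand $x-\bar X=(x-\mu)-(\bar X-\mu)$. The leading term, minus the population moment, is a centered i.i.d. average. Every other term contains a factor $(\bar X-\mu)_k$, whose $L_6$ norm is at most $CM_k/\sqrt n$ by the Marcinkiewicz–Zygmund inequality. Therefore
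$$\|Dp\|_2\le Cn^{-1/2}\prod_jM_{k_j}.$$

Expanding in monomials and applying Hölder's inequality again gives
$$E|Dv_i|\le\frac{C\alpha_2}{\sqrt n},\quad E|D\ell_i^2|\le\frac{C\alpha_1^2}{\sqrt n},\quad E|D(\ell_iv_i)|\le\frac{C\alpha_1\alpha_2}{\sqrt n},\quad E|D\ell_i^3|\le\frac{C\alpha_1^3}{\sqrt n}.\tag{2}$$
Apply Lemma 5 with $\sigma=C(\sqrt n\,\alpha_2+n\alpha_3)$ and $\tau=Cn^{1/4}\alpha_1+\sigma$. ∎

**Proof of Theorem 2.** Take $\mu=0$, and take $C^s$ norms on the ball of radius $3$. We first find a random variable $\Delta=\Delta(X)$ with
$$|D\varphi|\le\Delta\|\varphi\|_{C^s}\quad\text{for all }\varphi,\qquad\|\Delta\|_2\le C_d\,\rho_s/n.\tag{3}$$
This is a standard Fourier argument; compare [BL, K].

The laws $P,P_n,Q$ live on the ball of radius $2$. After multiplying by a fixed cutoff, we may therefore regard $\varphi$ as $2\pi$-periodic in each coordinate. Fix a Schwartz kernel whose Fourier transform is supported in the unit ball and equals $1$ near the origin. Let $\varphi_T$ be the convolution of $\varphi$ with this kernel at scale $1/T$. All moments of positive order of the kernel vanish, so $\|\varphi-\varphi_T\|_\infty\le CT^{-s}\|\varphi\|_{C^s}$.

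By Parseval and Cauchy–Schwarz,
$$|(P_n-P)\varphi_T|\le C\|\varphi\|_{C^s}\Big(\sum_{m\in\mathbb Z^d,\ 0<|m|\le T}|m|^{-2s}\,|(P_n-P)e^{\mathrm im\cdot x}|^2\Big)^{1/2}.$$
Each squared empirical coefficient has mean at most $1/n$. Also $|(Q-P)\varphi|\le C|\bar X|\|\varphi\|_{C^s}$. Taking $T=n^{1/d}$ proves (3).

Now set $r_i=0$ and $v_i=u_i-u_i(\bar X)-\ell_i$. Then $[\ell_i]_4\le C\beta_1$ and $[v_i]_2\le C\beta_2$. Let $w_i$ be $u_i$ minus its Taylor polynomial of degree $s-1$ at $\bar X$. We have
$$\|w_i\|_{C^s}\le C\sup_{|x|\le3}|\nabla^su_i(x)|,\qquad\|\ell_iw_i\|_{C^s}\le C|\nabla u_i(\bar X)|\,\|w_i\|_{C^s}.$$
So (3) gives $E|Dw_i|\le C\rho_s\beta_s/n$ and $E|D(\ell_iw_i)|\le C\beta_1\rho_s\beta_s/n$.

The difference $v_i-w_i$ is zero if $s=2$ and is the quadratic Taylor term if $s=3$. All remaining terms are thus covered by (2), with $\alpha_j\le C_d\beta_j$. Apply Lemma 5 with $\sigma=C(\sqrt n\,\beta_2+\rho_s\beta_s)$ and $\tau=Cn^{1/4}\beta_1+\sigma$. ∎

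## 4. Proof of Theorem 3

A stable statistic barely changes when $\sqrt n$ observations are overwritten by a value near the mean. We overwrite them all with the same small random value. Integration by parts in that value shows that the permutation law of the statistic depends on the sample essentially only through its mean.

Take $\mu=0$. By homogeneity we may assume $a=n^{-1/4}$ and $b=n^{-1/2}$, and we must prove a constant bound. Put $k=\lceil\sqrt n\rceil$ and $N=n-k$. Let $X',Y'$ be the first $N$ entries of $X,Y$, and define
$$S_X=N^{-1/2}\sum_{i\le N}X_i,\qquad S_Y=N^{-1/2}\sum_{i\le N}Y_i,\qquad\xi=\Sigma^{1/2}G.$$

Let $U$ be an independent vector with density proportional to $(1-|u|^2)_+^4$. Its score $\zeta=8U/(1-|U|^2)$ is square integrable, and $E\nabla\varphi(U)=E[\zeta\varphi(U)]$ for $\varphi\in C^1$. Put $m=U/\sqrt k$.

Write $f_\pi(w)=f(w_{\pi(1)},\dots,w_{\pi(n)})$. For $y_1,\dots,y_N$ in the unit ball and $z\in\mathbb R^d$, define
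$$F(y,z)=f_\pi\big((y_1-\bar y,\dots,y_N-\bar y,m,\dots,m)+z/\sqrt N\big).$$
This is random through $\pi$ and $U$. Put $K_h(y,z)=Eh(F(y,z))$.

### Step 0: the weight $e^L$

Write $\Gamma(R)=\exp\{C(1+R+R^2/\sqrt n)\}$. The constant $C$ may increase, finitely many times, during the proof. If $R$ is sub-Gaussian with a bounded constant, then $\Gamma(R)$ has bounded moments of any fixed order for $n\ge n_0$. This applies to $|G|$ and, by Hoeffding's inequality, to $|S_X|$, $|S_Y|$ and $\sqrt n|\bar X|$.

On the unit ball, $L$ has bounded differences $4\kappa/\sqrt n$. Hence $Ee^{pL(X)}\le C_p$ for $p>0$, by McDiarmid's inequality.

Let $x_1,\dots,x_n$ lie in the unit ball. Suppose $|w_i-x_i|\le R/\sqrt N$ for all but $k+1$ indices, and $|w_i-x_i|\le3+R/\sqrt N$ for those. Integrating the bound on $\nabla_iL$ gives
$$e^{L(w)}\le e^{L(x)}\,\Gamma(R).\tag{4}$$

Define
$$V(y,z)=e^{6\max\{L(y,0,\dots,0),\,0\}}\,\Gamma\big(\sqrt N|\bar y|+|z|\big).$$
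Then $\|V(Y',z)\|_p\le\Gamma(|z|)$ for fixed $p$. Each of the following operations only increases the constant in $V$:

- changing one entry of $y$ within the unit ball;
- moving $z$ by a bounded amount;
- averaging $V(y,z+\sigma\xi)$ against a fixed polynomial in $|\xi|$, for $0\le\sigma\le1$.

### Step 1: the residuals have small influence

**Lemma 6.** Suppose $|h'|,|h''|\le\omega$, where $\omega(t+t')\le C(1+|t'|)^4\omega(t)$ for all $t,t'$. Then
$$|\nabla_{y_i}K_h(y,z)|\le n^{-1/2}\,V(y,z)\,E\big[(1+|\zeta|)\,\omega(F(y,z))\big].\tag{5}$$

The direct bound would have $n^{-1/4}$ in place of $n^{-1/2}$.

*Proof.* The function $\Psi(w)=E_\pi h(f_\pi(w+z/\sqrt N))$ is symmetric in its $n$ arguments. Put $w=(y-\bar y,m,\dots,m)$ and $A_i=E\nabla_i\Psi(w)$. By the chain rule,
$$\nabla_{y_i}K_h=A_i-\frac1N\sum_{j\le N}A_j.\tag{6}$$

Let $w^i$ be $w$ with its $i$th entry replaced by $m$. Let $\Lambda\ge1$ bound $e^L$ on all the segments $[w,w^i]+z/\sqrt N$, for all values of $m$. By (4), we can arrange $C\Lambda^6\le V(y,z)$.

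Along such a segment, $f_\pi$ changes by at most $3\Lambda$. With $\Omega=\Lambda^6E_\pi\,\omega(F(y,z))$, we therefore have $|\nabla_i\Psi|\le Cn^{-1/4}\Omega$ and $|\nabla_i^2\Psi|\le Cn^{-1/2}\Omega$ on $[w,w^i]$. Hence
$$|\Psi(w^i)-\Psi(w)|\le Cn^{-1/4}\Omega,\qquad|\nabla_i\Psi(w^i)-\nabla_i\Psi(w)|\le Cn^{-1/2}\Omega.\tag{7}$$

The point $w^i$ has $k+1$ entries equal to $m$. By symmetry, the gradients of $\Psi$ in these entries coincide, so
$$\nabla_i\Psi(w^i)=\frac1{k+1}\nabla_m\big[\Psi(w^i)\big].$$
Integration by parts in $U$ gives
$$E\nabla_i\Psi(w^i)=\frac{\sqrt k}{k+1}E[\zeta\Psi(w^i)].$$
Since $\sqrt k/(k+1)\le n^{-1/4}$, the two bounds in (7) yield
$$\Big|A_i-\frac{\sqrt k}{k+1}E[\zeta\Psi(w)]\Big|\le Cn^{-1/2}E[(1+|\zeta|)\Omega].$$
The subtracted term does not depend on $i$, so it cancels in (6). ∎

### Step 2: overwriting $k$ observations

Fix $\epsilon\in\{0,1\}$. We claim that
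$$E\big|f(Z^\circ-(1-\epsilon)\bar X)-F(X',\epsilon S_X+\xi)\big|+E\big|f_\pi(Y+\epsilon\bar X)-F(Y',\epsilon S_X+S_Y)\big|\le C.\tag{8}$$

Each term compares $f_\pi(T+v')$ with $f_\pi((T_1,\dots,T_N,m',\dots,m')+v)$, where $m'=m+S_T/\sqrt N$. In the first term,
$$T=X,\qquad v'=n^{-1/2}\hat\Sigma^{1/2}G-(1-\epsilon)\bar X,\qquad v=\frac{\xi-(1-\epsilon)S_X}{\sqrt N}.$$
In the second, $T=Y$, $v'=\epsilon\bar X$ and $v=\epsilon S_X/\sqrt N$.

We have $\|\bar X-S_X/\sqrt N\|_2\le C\sqrt k/n$ and $\|\hat\Sigma^{1/2}-\Sigma^{1/2}\|\le\lambda^{-1/2}\|\hat\Sigma-\Sigma\|$. Hence $\|v-v'\|_2\le Cn^{-3/4}$ in both cases.

At every point used below, (4) bounds $e^L$ by $e^{L(T)}\Gamma(\sqrt N(|v|+|v'|))$, which has bounded second moment. The comparison has three parts.

1. Replacing $v'$ by $v$ costs at most $Cna\|v-v'\|_2\le C$.
2. Replacing the $k$ entries $m'$ by $0$ costs at most $Cka\|m'\|_2\le C$.
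3. Condition on $(\pi,v,T_1,\dots,T_N)$, which is independent of $T_{N+1},\dots,T_n$. By the Efron–Stein inequality, replacing $f_\pi(T+v)$ by its conditional mean costs at most $C\sqrt k\,a\le C$. Inside that mean, replace $T_{N+1},\dots,T_n$ by $0$ one at a time. The first-order Taylor terms have mean zero, so this costs at most $Ckb\le C$.

This proves (8).

### Step 3: exchanging the residuals

We claim that
$$E\,W_1\big(F(X',\epsilon S_X+\xi),\,F(Y',\epsilon S_X+\xi)\mid X\big)\le C.\tag{9}$$

Let $\gamma$ be independent noise with density $\eta(t)\propto(1+t^2)^{-2}$. It has finite variance, and $|\eta'|\le2\eta$. Let $\nu_{y,z}$ be the law of $F(y,z)+\gamma$. Denote its distribution function by $H$, its density by $p(t)=E\eta(t-F)>0$, and its quantile function by $q_{y,z}$.

Apply (5) with $h(\cdot)=\mathbb P(\gamma\le t-\cdot)$ and $\omega=2\eta(t-\cdot)$. By Cauchy–Schwarz,
$$|\nabla_{y_i}H(t)|^2\le\frac{4V^2}n\,p(t)\,E\big[(1+|\zeta|)^2\eta(t-F)\big].$$
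The implicit function theorem gives $\nabla_{y_i}q=-\nabla_{y_i}H(q)/p(q)$. Therefore
$$\int_0^1|\nabla_{y_i}q_{y,z}(u)|^2\,du=\int\frac{|\nabla_{y_i}H(t)|^2}{p(t)}\,dt\le\frac{CV(y,z)^2}n.$$

Apply the Efron–Stein inequality for each $u$ and integrate. For fixed $z$ this gives
$$E\,W_1(\nu_{X',z},\nu_{Y',z})^2\le E\int_0^1(q_{X',z}-q_{Y',z})^2\,du=2\int_0^1\operatorname{Var}q_{X',z}(u)\,du\le\Gamma(|z|).$$

Let $\phi$ be the density of $\xi$. Since $\lambda I\preceq\Sigma\preceq I$ and $S_X$ is sub-Gaussian, $\|\phi(z-\epsilon S_X)\|_2\le Ce^{-c|z|^2}$. By Cauchy–Schwarz, for $n\ge n_0$,
$$E\int W_1(\nu_{X',z},\nu_{Y',z})\,\phi(z-\epsilon S_X)\,dz\le\int\Gamma(|z|)e^{-c|z|^2}\,dz\le C.$$
Convexity of $W_1$ under mixtures now gives (9). Removing $\gamma$ costs at most $2E|\gamma|$.

### Step 4: restoring the sample mean

We claim that, for fixed $z_0$,
$$W_1\big(F(Y',z_0+\xi),\,F(Y',z_0+S_Y)\big)\le\Gamma(|z_0|).\tag{10}$$
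We use Gaussian interpolation with a leave-one-out expansion, as in Stein's method [G].

Smoothing the test function at scale $1$ costs a constant, so assume $|h'|,|h''|\le1$. Put $K(y,z)=K_h(y,z_0+z)$, and let $V$ stand for $V(y,z_0+z)$. Lemma 6 and the chain rule give
$$|\nabla_{y_i}K|\le n^{-1/2}V,\qquad|\nabla_zK|\le n^{1/4}V.$$

For $0<\theta\le\pi/2$, put $\sigma=\sin\theta$, $r=\cos\theta$ and $K_\theta(y,z)=EK(y,z+\sigma\xi)$. Suppose $y$ and $y'$ differ in one entry. Differentiating the Gaussian density gives
$$|\nabla_z^j(K_\theta(y,z)-K_\theta(y',z))|\le n^{-1/2}\sigma^{-j}V\quad(j=1,2),\qquad|\nabla_z^3K_\theta|\le n^{1/4}\sigma^{-2}V.\tag{11}$$

Write $S=S_Y$ and $J(\theta)=EK(Y',rS+\sigma\xi)$. In the rest of this step, $O(\cdot)$ hides a factor $\Gamma(|z_0|)$. Direct differentiation gives $J'=O(n^{1/4})$. Gaussian integration by parts gives
$$J'(\theta)=\sigma\,E\big[r\operatorname{tr}(\Sigma\nabla_z^2K_\theta(Y',rS))-S\cdot\nabla_zK_\theta(Y',rS)\big].$$

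Let $Y^i$ be $Y'$ with $Y_i$ replaced by $0$, and put $S^i=S-Y_i/\sqrt N$. The centered vector $Y_i$ is independent of $(Y^i,S^i)$. Replace $Y'$ by $Y^i$ and expand around $rS^i$. By (11),
$$E[Y_i\cdot\nabla_zK_\theta(Y',rS)]=\frac r{\sqrt N}E\operatorname{tr}\big(\Sigma\nabla_z^2K_\theta(Y^i,rS^i)\big)+O\big(n^{-1/2}\sigma^{-1}+n^{-3/4}\sigma^{-2}\big).$$
Restoring $(Y',rS)$ in the trace term costs a further $O(n^{-3/4}\sigma^{-2})$.

Sum over $i$ and divide by $\sqrt N$. The trace terms cancel, leaving $J'=O(1+n^{-1/4}/\sigma)$. The minimum of the two bounds on $J'$ is $O(1+\sigma^{-1/2})$, which is integrable in $\theta$. Hence $J(\pi/2)-J(0)=O(1)$, which is (10).

### Conclusion

Given $X$, the variable $f_\pi(Y+\epsilon\bar X)$ has the law of $f(Y+\epsilon\bar X)$. Combine (8), (9) and (10) with $z_0=\epsilon S_X$, using $E\Gamma(|S_X|)\le C$. We obtain
$$E\,W_1\big(f(Z^\circ-(1-\epsilon)\bar X),\,f(Y+\epsilon\bar X)\mid X\big)\le C.$$
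The cases $\epsilon=1$ and $\epsilon=0$ are the two terms in Theorem 3. ∎

## 5. Proof of Theorem 4

### Part (a)

For $\epsilon\in\{0,1\}$, let $P_\epsilon$ be the symmetric law on $\{-1,0,1\}$ with variance $\theta_\epsilon=\frac12+\epsilon/\sqrt n$. Put $t=n^{-1/4}$ and
$$\Phi(x)=(1+t^2)^{-n/4}\prod_j(1+\mathrm itx_j),\qquad f_1=\operatorname{Re}\Phi,\qquad f_2=n^{-1/2}\sum_j\varphi(x_j),$$
where $\varphi\in C_c^\infty$ equals $x^2$ on $[-3,3]$.

*Stability.* The claims about $f_2$ are immediate. The statistic $f_1$ is affine in each observation, and $|\partial_jf_1|\le te^L$, where
$$L=\log|\Phi|=\sum_j\psi(x_j)-\tfrac n2\psi(1),\qquad\psi(x)=\tfrac12\log(1+t^2x^2).$$
Here $|\partial_jL|\le|x_j|/\sqrt n$ and $EL(X)\le\frac12$. So $f_1$ is $(t,0)$-stable.

Next, $|u_i'|\le te^{L_i}$, where $L_i=L(\tilde Y_1,\dots,\tilde Y_{i-1},0,Z_{i+1},\dots,Z_n)$. On $[-2,2]$, both $\psi$ and $|\psi'|$ are at most $2/\sqrt n$. Hence
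$$E[L_i\mid X]\le\tfrac12+n|(P_n-P)\psi|+2\sqrt n|\bar X|.$$
Apply Hoeffding's lemma first given $X$, and then to the two sums on the right. This gives $Ee^{12L_i}\le C$, so $\alpha_1,\beta_1\le Ct$.

*Separation.* Uniformly over $|v|\le n^{-3/8}$,
$$E_\epsilon|\Phi(Y+v)|^2=(1+t^2)^{-n/2}\big(1+t^2(\theta_\epsilon+v^2)\big)^n\to e^{\epsilon+1/8},$$
$$|E_\epsilon\Phi(Y+v)^2|=(1+t^2)^{-n/2}\big|1+2\mathrm itv-t^2(\theta_\epsilon+v^2)\big|^n\to0,$$
$$E_\epsilon|\Phi(Y+v)|^4=(1+t^2)^{-n}\big(1+t^2+O(1/n)\big)^n\le C.$$
Thus $E_\epsilon f_1(Y+v)^2\to\frac12e^{\epsilon+1/8}$, and the fourth moments are bounded.

The test function $1-\cos$ now separates the two laws of $\delta f_1(Y+v)$ by at least $c\delta^2-C\delta^4$. The identity separates the two laws of $\delta f_2(Y+v)$ by exactly $\delta$.

*Two-point argument.* We have $\mathrm{KL}(P_1^n,P_0^n)\le n\chi^2(P_1,P_0)=4$. By the Bretagnolle–Huber inequality, the measure $\min(P_0^n,P_1^n)$ has mass at least $\frac12e^{-4}$. The event $|\bar X|>n^{-3/8}$ has probability $o(1)$ under both laws. Off this event the two targets are separated as above, with $v=\bar X$ or $v=0$. Integrating the triangle inequality against $\min(P_0^n,P_1^n)$ proves (a).

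### A statistic that detects ties

The identity is a test function, so $\mathcal E_3(f)\ge Ef(Z)-Ef(\tilde Y)$.

Let $\psi_1,\dots,\psi_n$ be smooth $[0,1]$-valued functions with disjoint supports. Suppose $P\psi_j=p/n$ and $P(1-e^{-\psi_j})=p'/n$ for constants $p'<p$. Consider the smoothed fraction of empty cells,
$$f(x)=\frac1n\sum_j\prod_i(1-\psi_j(x_i)).$$
It satisfies $|\nabla_i^qf(x)|\le n^{-1}\max_j|\nabla^q\psi_j(x_i)|$.

Clearly $Ef(Y)=(1-p/n)^n$. Since $(1-u)^n=e^{-nu}+O(1/n)$ uniformly on $[0,1]$,
$$Ef(Z)=\frac1n\sum_jE(1-P_n\psi_j)^n=(1-p'/n)^n+O(1/n).$$
Therefore
$$Ef(Z)-Ef(Y)\to e^{-p'}-e^{-p}>0.\tag{12}$$

### Part (b)

By rescaling, take the cube to be $[0,1]^d$. If $|\nabla_if|\le C/\rho_s$, then $E|f(\tilde Y)-f(Y)|\le C\sqrt n/\rho_s\to0$. It is therefore enough to bound $Ef(Z)-Ef(Y)$ from below.

**The case $d>2s$.** Take the $\psi_j$ to be $n$ disjoint translates, inside the cube, of a fixed bump scaled to width $cn^{-1/d}$. Then $|\nabla_i^qf|\le Cn^{q/d-1}\le C/\rho_s$ for $q\le s$, and (12) applies.

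**The case $d=2s$.** We adapt the multiscale stopping construction of Ajtai, Komlós and Tusnády [AKT].

A tensor power of a Daubechies wavelet [Da] gives a compactly supported $\psi\in C^{s+1}$ with integral zero such that the functions $e_{l,z}(x)=2^{ld/2}\psi(2^lx-z)$, for $l\ge0$ and $z\in\mathbb Z^d$, are orthonormal. Keep those supported in the cube with $l_0\le l<l_0+J$. Choose the constant $l_0$ so that level $l$ contains order $2^{ld}$ functions. Choose $J\asymp\log n$ so that their total number $M$ is at most $n^{1/10}$.

The vector $e(x)\in\mathbb R^M$ of these functions has mean zero and identity covariance under $P$, and $|e(x)|\le C\sqrt M$.

For $\varepsilon\in\{-1,0,1\}^M$, put
$$\varphi_\varepsilon=J^{-1/2}\sum_{l,z}\varepsilon_{l,z}2^{-ld}e_{l,z}=J^{-1/2}\sum_{l,z}\varepsilon_{l,z}2^{-ls}\psi(2^l\cdot-z).$$
Its derivatives of order below $s$ are bounded by $C$. Each level contributes at most $C/\sqrt J$ to $\nabla^s\varphi_\varepsilon$. For a large constant $A$, let $\mathcal A=\{\varepsilon:\|\nabla^s\varphi_\varepsilon\|_\infty\le2A\}$, and define
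$$T(w)=\max_{\varepsilon\in\mathcal A}J^{-1/2}\sum_{l,z}\varepsilon_{l,z}2^{-ld}w_{l,z}.$$
This function is positively homogeneous and $C$-Lipschitz.

*Claim: $ET(G)\ge c\sqrt J$ for $G\sim N(0,I_M)$.* Choose $\varepsilon$ level by level. Set $\varepsilon_{l,z}=\operatorname{sign}G_{l,z}$ if the sum $\varphi_{<l}$ of the earlier levels satisfies $|\nabla^s\varphi_{<l}|\le A$ throughout the support of $e_{l,z}$. Otherwise set $\varepsilon_{l,z}=0$. Considering the last level that contributes at each point shows that $\varepsilon\in\mathcal A$.

At a fixed point, $\nabla^s\varphi_{<l}$ is a martingale in $l$ with second moment at most $C$. Its oscillation on a level-$l$ support is at most $C2^{-l}\sum_{l'<l}2^{l'}\le C$. For large $A$, Chebyshev's inequality gives $\varepsilon_{l,z}\ne0$ with probability at least $\frac12$. This event is independent of $G_{l,z}$. Each level therefore contributes at least $c/\sqrt J$ in expectation, which proves the claim.

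Now put
$$g(x)=\log\sum_{\varepsilon\in\mathcal A}\exp\Big(\sum_i\varphi_\varepsilon(x_i)\Big).$$
Its derivatives in $x_i$ of orders $1,\dots,s$ are polynomials in weighted averages of products of derivatives of the $\varphi_\varepsilon$. They are therefore bounded by $C$. Moreover,
$$\Big|g(x)-\sqrt n\,T\Big(n^{-1/2}\sum_ie(x_i)\Big)\Big|\le M\log3.$$

Consider centered i.i.d. vectors in $\mathbb R^M$ of norm at most $C\sqrt M$. Gaussian smoothing at scale $\tau$ and third-order Lindeberg replacement bound the $W_1$ distance between their normalised sum and the Gaussian with the same covariance by
$$C\inf_{\tau>0}\big(\tau\sqrt M+\tau^{-2}M^{3/2}n^{-1/2}\big)\le CM^{5/6}n^{-1/6}=o(1).$$
Apply this to $e(X_i)$ and, given $X$, to $e(Z_i)-P_ne$. The conditional covariance $\hat C$ of the latter satisfies
$$E\|\hat C^{1/2}-I\|_{\rm HS}\le E\|\hat C-I\|_{\rm HS}\le CM/\sqrt n.$$

Hence $n^{-1/2}\sum_ie(Y_i)$ is within $o(1)$ of $G$ in $W_1$. Unconditionally, $n^{-1/2}\sum_ie(Z_i)$ is within $o(1)$ of $\sqrt2\,G$. It follows that
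$$Eg(Z)-Eg(Y)=\sqrt n\big((\sqrt2-1)ET(G)+o(1)\big)\ge c\sqrt{n\log n}.$$
Take $f=g/\rho_s$.

### Part (c)

Let $d=4$. Let $P$ be uniform on $2n$ points $\pm z_1,\dots,\pm z_n$ of the unit sphere with pairwise distances at least $10r$, where $r=cn^{-1/3}$. In the tie-detecting statistic, take
$$\psi_j(x)=\chi(|x|)\,\psi\big((x/|x|-z_j)/r\big).$$
Here $\chi$ and $\psi$ are smooth and $[0,1]$-valued. The function $\chi$ vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,\infty)$. The function $\psi$ equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Then (12) holds with $p=\frac12$ and $p'=\frac12(1-e^{-1})$. Also $|\nabla_i^qf|\le C$ everywhere for $q\le3$.

By Hoeffding's inequality, $|\bar X|\le r/100$ outside an event of probability $Ce^{-cn^{1/3}}$. Suppose this bound holds. Then $f(\tilde Y)=f(Y)$, and $u_i$ is constant near $\bar X$.

Every point of $[\bar X,Z_i]\cup[\bar X,\tilde Y_i]$ lies within $r/100$ of a segment $[0,\pm z_j]$. Near such a point, each $\psi_l$ coincides with $0$ or with $\chi(|\cdot|)$. Hence $|\nabla^3u_i|\le C/n$ there.

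Taking $L_{12}$ norms gives $\alpha_3\le C/n$ and $\alpha_1+\alpha_2\le Ce^{-cn^{1/3}}$. Finally, (12) gives $\mathcal E_3(f)\ge c$. ∎
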